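\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\nc}{\mathrm N}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{standing}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Fixed-step generalized Nash equilibrium seeking in monotone games
under partial-decision information}
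\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Nash equilibrium seeking when each agent communicates
only with its neighbors and must estimate the remaining actions. The known
single-layer methods with fixed step sizes need strong monotonicity of the
game, or a substitute for it. We show that monotonicity is enough. In our
algorithm, each agent plays a proximal best-response to a prediction of the
next joint action, obtained with one round of communication. The iterates
converge globally to a variational equilibrium, with constant and
uncoordinated steps. The action sets may be unbounded, the convex coupling
constraints may be nonlinear and nonsmooth, and the network may be directed,
time-varying and only jointly connected. The proof rests on a general fact
about the proximal-point method in finite dimension: errors dominated by the
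second differences of the iterates are necessarily summable. An anchored
variant attains the optimal order $O(1/k)$ for the last-iterate residual. For
strongly monotone games without coupling constraints, the iteration complexity
is linear, instead of quadratic, in the condition number.
\end{abstract}

\section{Introduction}

In a generalized game, several agents minimize coupled costs while competing
for shared resources, as in electricity markets or communication networks. The
usual solution concept is the generalized Nash equilibrium (GNE) \cite{FK}.
When no coordinator broadcasts the joint action, the agents are in the
\emph{partial-decision information} scenario: they must reconstruct the
actions of their competitors from messages of their neighbors. Since
communication is expensive, one looks for \emph{single-layer} algorithms, which
have no inner consensus loop, and for \emph{fixed} step sizes.

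Pavel \cite{Pavel} gave such an algorithm based on pseudo-gradient steps.
Bianchi, Belgioioso and Grammatico \cite{BBG} obtained much larger steps with a
preconditioned proximal-point algorithm (PPA). Their main result
\cite[Th.~2]{BBG} assumes a strongly monotone and Lipschitz pseudo-gradient,
affine coupling constraints, and a fixed undirected graph. They ask for three
extensions: merely monotone games, jointly connected networks, and nonlinear
constraints. Fixed-step convergence in merely monotone games is posed again as
an open problem in \cite{BG}.

The available results address parts of this program. Merely monotone games have
been treated by vanishing regularization \cite{LSC,SH}, or under an additional
inverse Lipschitz condition \cite{GP}. The best rates that we know of are due to
Tatarenko and Nedi\'c \cite{TN}, for bounded action sets, a fixed undirected
graph and no coupling constraints. They obtain $O(k^{-1/2+\epsilon})$ for the
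gap function in monotone games, and an iteration complexity quadratic in the
condition number in (restricted) strongly monotone games. Generalized
aggregative games on time-varying networks are solved in \cite{BNG}, with
cocoercivity and vanishing steps. For nonlinear constraints, the recent works
\cite{LPAH,TLB} both assume strong monotonicity: \cite{LPAH} proves semi-global
convergence with fixed steps, and the distributed method in \cite{TLB} is
analyzed for bounded action sets. Decentralized methods for sums of monotone
operators, such as \cite{Kov}, do not apply, because the part of the
pseudo-gradient known to one agent is in general not monotone in the joint
action \cite{BG}.

\emph{Contributions:} We obtain the three extensions at once, with one
algorithm.
\begin{itemize}
\item We prove that the PPA in finite dimension converges when its errors are
dominated by past and present second differences of the iterates. Summability of
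the errors is a conclusion of this theorem, not a hypothesis
(\S\ref{sec:ppa}).
\item We design a proximal best-response algorithm with constant parameters and
one communication per iteration, and prove its global convergence in merely
monotone games, with convex coupling constraints, over jointly strongly connected
digraphs (\S\ref{sec:main}). A change of algorithm is necessary: the method of
\cite{BBG} diverges on a bilinear game for all its admissible step sizes
(Example~\ref{ex}).
\item We obtain the last-iterate rate $O(1/k)$ by anchoring. Without anchoring,
we prove linear convergence under an error bound, and a complexity linear in the
condition number for strongly monotone games without coupling constraints
(\S\ref{sec:acc}).
\item For aggregative games and doubly stochastic weights, we reduce the
messages to a size independent of the number of agents (\S\ref{sec:agg}).
\end{itemize}

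Several building blocks are known. Our estimates combine leader-following
consensus \cite{YH} with the second-order tracking of Zhu and Mart\'inez
\cite{ZM}. The local step is a proximal best-response, as in \cite{BBG}, with
the augmented Lagrangian term of \cite{R76}; local multipliers and auxiliary
variables are used as in \cite{YP}. Under full information, evaluating the
operator at an extrapolated point is Malitsky's reflected gradient method
\cite{Mal}, and the reading of optimistic methods as inexact PPAs appears in
\cite{MOP}. Lemma~\ref{lem:energy} adapts the comparison of consecutive iterates
used for last-iterate rates in \cite{GTG,CZ}. The main new step is
Theorem~\ref{th:ppa}(i).

\emph{Basic notation:} $\N$ includes $0$. The symbol $\col$ stacks vectors,
$\avg$ is the mean of $N$ blocks of equal size, $\bs 1$ is the vector of ones,
and $[\cdot]_+$ is the componentwise positive part. For matrices, $\|\cdot\|$ is
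the spectral norm and $\|\cdot\|_\infty$ the largest absolute row sum. An
$N\times N$ matrix acts blockwise on a stack of $N$ vectors of equal size.

\emph{Euclidean spaces:} For $P\succ0$, $\mc H_P$ is $\R^q$ with inner product
$\ip xy_P=x^\top Py$, norm $\|\cdot\|_P$ and distance $\dist_P$.

\emph{Operator-theoretic background:} We follow \cite{BC}. We write $\partial$
for the subdifferential, $\nc_S$ for the normal cone of $S$ (empty outside $S$),
$\zer(\mc B)$ for the zeros of $\mc B$, and
$\mathrm J_{\mc B}=(\mathrm{Id}+\mc B)^{-1}$. A monotone $\mc B$ is maximal if and
only if $\mathrm{Id}+\mc B$ is onto (Minty's theorem). In that case its graph is
closed, and $\zer(\mc B)$ is closed and convex. We also use two results of
Rockafellar \cite[Th.~2, 3]{R70}. In finite dimension, the sum of two maximally
monotone operators is maximally monotone if the relative interiors of their
domains meet. If $G$ is continuous and monotone on a nonempty closed convex set
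$S$, then $G+\nc_S$ is maximally monotone.

\section{Mathematical setup}

Each agent $i\in\mc I\coloneqq\{1,\dots,N\}$, $N\ge2$, has an action
$x_i\in\Omega_i\subseteq\R^{n_i}$, a cost $J_i:\R^n\to\R$, where
$n=\sum_in_i$, and a private function $g_i:\R^{n_i}\to\R^m$. Let
$x=\col((x_i)_{i\in\mc I})$, $x_{-i}=\col((x_j)_{j\ne i})$,
$\Omega=\prod_i\Omega_i$, $g(x)=\sum_ig_i(x_i)$, and
$\mc X=\{x\in\Omega\mid g(x)\le0\}$. The case $m=0$ means that there are no
coupling constraints. The game is
\begin{equation}\label{eq:game}
\forall i\in\mc I:\qquad \min_{y_i}\ J_i(y_i,x_{-i})\quad\text{s.t.}\quad
(y_i,x_{-i})\in\mc X,
\end{equation}
and $x$ is a GNE if each $x_i$ solves the $i$-th problem.

\begin{standing}\label{as:convex}
For all $i\in\mc I$, $\Omega_i$ is nonempty, closed and convex, the components
of $g_i$ are convex, and each function $J_i(\cdot,x_{-i})$ is convex and of class
$C^1$.
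\end{standing}

The pseudo-gradient is $F(x)\coloneqq\col((\nabla_{x_i}J_i(x))_{i\in\mc I})$. A
\emph{variational} GNE (v-GNE) is a point $x^*\in\mc X$ with
$\ip{F(x^*)}{x-x^*}\ge0$ for all $x\in\mc X$; every such point is a GNE. If
\begin{equation}\label{eq:kkt}
0\in F(x^*)+\partial(\lambda^{*\top}g)(x^*)+\nc_\Omega(x^*),\qquad
0\in-g(x^*)+\nc_{\R^m_{\ge0}}(\lambda^*)
\end{equation}
for some $\lambda^*$, then $x^*$ is a v-GNE. The converse holds under Slater's
condition.

\begin{standing}\label{as:mon}
The mapping $F$ is monotone on $\Omega$, and \eqref{eq:kkt} has a solution. There
is $\theta>0$ such that, for all $i\in\mc I$, $x_i\in\Omega_i$ and
$y,y'\in\R^{n-n_i}$,
\[
\|\nabla_{x_i}J_i(x_i,y)-\nabla_{x_i}J_i(x_i,y')\|\le\theta\|y-y'\|.
\]
\end{standing}

If $m\ge1$, we enlarge $\theta$ so that $\theta\ge1$. These assumptions make $F$
continuous on $\Omega$, but not necessarily Lipschitz. They hold for every game
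admitted in \cite{BBG}, and they allow a continuum of equilibria.

\section{Fully-distributed equilibrium seeking}

Agent $i$ knows only $J_i$, $\Omega_i$ and $g_i$. At iteration $k$, it receives
messages from its in-neighbors in a digraph $\mc G^k$, and weighs them with the
$i$-th row of a nonnegative matrix $W^k=[w^k_{i,j}]$. Here $w^k_{i,j}>0$ exactly
when $j=i$ or $j$ is an in-neighbor of $i$.

\begin{standing}\label{as:graph}
There are $w>0$ and an integer $Q\ge1$ such that, for all $k\in\N$,
$W^k\bs1=\bs1$, the positive entries of $W^k$ are at least $w$, and the union of
$\mc G^k,\dots,\mc G^{k+Q-1}$ is strongly connected.
\end{standing}

We first show that the estimates used in \cite{BBG}, which lag behind the true
actions, are inadequate in monotone games.

\begin{example}\label{ex}
Let $N=2$, $\Omega=\R^2$, $m=0$, $J_1=x_1x_2=-J_2$, and join the agents by an edge
of weight $w_{1,2}$. Let $y_j$ be the estimate of $x_j$ held by the other agent.
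The method \cite[Alg.~1]{BBG} has parameters $\alpha>0$ and
$t_i=\tau_iw_{1,2}\in(0,1)$, and here it is a linear iteration. With
$D_i=(1+t_i)\zeta-1$, its eigenvalue equations are
\[
D_1y_2=t_1x_2,\quad D_1x_1=t_1y_1-\alpha\tau_1\zeta y_2,\quad
D_2y_1=t_2x_1,\quad D_2x_2=t_2y_2+\alpha\tau_2\zeta y_1 .
\]
They have a solution with $(y_1,y_2)=(1,-\mathrm i)$ whenever
$D_1D_2-t_1t_2=\mathrm i\epsilon\zeta$, where
$\epsilon=\alpha w_{1,2}\tau_1\tau_2$. This equation is
$a\zeta^2-(a+c+\mathrm i\epsilon)\zeta+c=0$, with $a=(1+t_1)(1+t_2)$ and
$c=1-t_1t_2>0$. Its roots satisfy
$|\zeta_1|+|\zeta_2|>1+c/a=1+|\zeta_1||\zeta_2|$, so one of them has modulus
larger than $1$. Hence the iteration diverges from almost every initial point.
\end{example}

We therefore let the agents estimate increments as well, and use them to predict
the next iterate. Agent $i$ controls
$\omega_i\coloneqq\col(x_i,\lambda_i,z_i)$, where $\lambda_i\in\R^m$ is a local
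multiplier and $z_i\in\R^m$ is auxiliary. Let
$\omega\coloneqq\col((\omega_i)_{i\in\mc I})\in\R^q$, with $q=n+2Nm$. Agent $i$
stores an estimate $\bs\omega_i^k\in\R^q$ of $\omega^k$ and an estimate
$\bs v^k_i\in\R^q$ of $\omega^k-\omega^{k-1}$. It runs Algorithm~\ref{alg} with
its own step size $\tau_i>0$.

\begin{algorithm}[t]
\caption{Proximal best-response to second-order predictions}\label{alg}
\emph{Initialization:} each agent $i$ picks any $\bs\omega_i^0\in\R^q$, lets
$\omega_i^0$ be its $i$-th block, and sets $\bs v_i^0=0$.

\emph{For all $k\in\N$}, each agent $i$ performs three steps.
\begin{itemize}
\item Communication and prediction:
\[
\hat{\bs v}_i^{k+1}=\textstyle\sum_jw^k_{i,j}\bs v_j^k,\qquad
\hat{\bs\omega}_i^{k+1}=\sum_jw^k_{i,j}\bs\omega_j^k+\hat{\bs v}_i^{k+1}.
\]
\item Local update: let $\col(\hat x_{i,j},\hat\lambda_{i,j},\hat z_{i,j})$ be the
$j$-th block of $\hat{\bs\omega}_i^{k+1}$, and set
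\begin{align*}
\ell_i(y)&=\bigl[\lambda_i^k+\tau_i\bigl(g_i(y)-\hat z_{i,i}
   +\tfrac1N\textstyle\sum_j\hat z_{i,j}\bigr)\bigr]_+,\\
x_i^{k+1}&=\argmin_{y\in\Omega_i}\ J_i(y,\hat x_{i,-i})
   +\tfrac1{2\tau_i}\|y-x_i^k\|^2+\tfrac1{2\tau_i}\|\ell_i(y)\|^2,\\
\lambda_i^{k+1}&=\ell_i(x_i^{k+1}),\\
z_i^{k+1}&=z_i^k+\tau_i\bigl(\hat\lambda_{i,i}
   -\tfrac1N\textstyle\sum_j\hat\lambda_{i,j}\bigr).
\end{align*}
\item Correction: obtain $\bs\omega_i^{k+1}$ and $\bs v_i^{k+1}$ from
$\hat{\bs\omega}_i^{k+1}$ and $\hat{\bs v}_i^{k+1}$ by replacing their $i$-th
blocks with $\omega_i^{k+1}$ and $\omega_i^{k+1}-\omega_i^k$, respectively.
\end{itemize}
\end{algorithm}

\begin{remark}
The local problem is strongly convex and has dimension $n_i$, so the algorithm is
well defined. Messages enter only through weighted averages, and every agent
updates after every round. In particular, the agents do not emulate a centralized
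method by relaying exact actions and waiting until everyone has received them.
\end{remark}

\section{Convergence analysis}

\subsection{Definitions and preliminary results}

The network enters the analysis through two constants. Let $Z_j$ be the
$N\times N$ identity matrix with its $j$-th diagonal entry set to zero. Define
$\Phi_j(k,l)\coloneqq(W^{k-1}Z_j)\cdots(W^lZ_j)$ for $k>l$, and
$\Phi_j(l,l)\coloneqq I$.

\begin{lemma}\label{lem:net}
There are $\Gamma>0$ and $\rho\in(0,1)$, depending only on $N,Q,w$, such that
\begin{equation}\label{eq:gain}
\sqrt N\,(t+1)\,\|\Phi_j(l+t,l)\|\le\Gamma(1-\rho)\rho^t
\qquad\text{for all }j\in\mc I,\ l,t\in\N.
\end{equation}
\end{lemma}
\begin{proof}
Fix $j$ and $l$. Let $f^k=\bs1-\Phi_j(k,l)\bs1\ge0$, and let $\bar f^k$ be $f^k$
with its $j$-th entry replaced by $1$. Then $f^{k+1}=W^k\bar f^k$. By induction,
the positive entries of $f^k$ and $\bar f^k$ are at least $w^{k-l}$. The support
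of $\bar f^k$ contains $j$, never shrinks, and equals that of $f^k$ for $k>l$.
It gains an element every $Q$ steps until it is $\mc I$. With $T=(N-1)Q$, we get
$\|\Phi_j(l+T,l)\|_\infty\le1-w^T$. As $w\le\frac12$ and
$\|W^kZ_j\|_\infty\le1$, it follows that
\[
\|\Phi_j(l+t,l)\|\le c\,\mathrm e^{-\epsilon t},\qquad c=2\sqrt N,\quad
\epsilon=w^T/T.
\]
Finally, $(t+1)\mathrm e^{-\epsilon t/2}\le2/\epsilon$ and
$1-\mathrm e^{-\epsilon/2}\ge\epsilon/4$. So we can take
$\rho=\mathrm e^{-\epsilon/2}$ and $\Gamma=8c\sqrt N/\epsilon^2$.
\end{proof}

From now on, $(\Gamma,\rho)$ is any pair satisfying \eqref{eq:gain}. The
worst-case value above can often be improved. For example, suppose that each $W^k$
is doubly stochastic, with second singular value at most $\bar\sigma<1$. A vector
with a zero entry has at least a fraction $1/N$ of its squared norm orthogonal to
$\bs1$, so $\|W^kZ_j\|^2\le1-(1-\bar\sigma^2)/N$. The last step of the proof then
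gives $\Gamma=32N^{5/2}/(1-\bar\sigma^2)^2$.

Next, we define $\mc A\coloneqq G+\mc K$, where $G$ and $\mc K$ have the blocks
\[
G_i(\omega)\coloneqq\begin{bmatrix}\nabla_{x_i}J_i(x)\\ z_i-\avg(z)\\
\avg(\lambda)-\lambda_i\end{bmatrix},\qquad
\mc K_i(\omega_i)\coloneqq\begin{bmatrix}
\partial(\lambda_i^\top g_i)(x_i)+\nc_{\Omega_i}(x_i)\\
-g_i(x_i)+\nc_{\R^m_{\ge0}}(\lambda_i)\\0\end{bmatrix}.
\]
Unlike the operator in \cite{BBG}, $\mc A$ involves neither the estimates nor the
graph. Its part $\mc K$ can be resolved locally. Indeed, let $\varphi$ be convex
and differentiable, let $\tau>0$, let $x_i$ minimize
$\varphi(y)+\frac1{2\tau}\|y-\bar x\|^2
+\frac1{2\tau}\|[\bar\lambda+\tau g_i(y)]_+\|^2$ over $\Omega_i$, and set
$\lambda_i=[\bar\lambda+\tau g_i(x_i)]_+$. By the convex chain rule, the last term
has subdifferential $\partial(\lambda_i^\top g_i)(x_i)$ at $x_i$. Hence, for any
$z_i$,
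\begin{equation}\label{eq:local}
\col\bigl(\bar x-x_i-\tau\nabla\varphi(x_i),\ \bar\lambda-\lambda_i,\ 0\bigr)
\in\tau\mc K_i(x_i,\lambda_i,z_i).
\end{equation}

\begin{lemma}\label{lem:A}
The operator $\mc A$ is maximally monotone, and $\zer(\mc A)\neq\varnothing$. At
any zero, all the $\lambda_i$ equal one vector $\lambda^*$, and $(x,\lambda^*)$
solves \eqref{eq:kkt}.
\end{lemma}
\begin{proof}
Let $\lambda_i,\lambda_i'\ge0$, $\xi\in\partial(\lambda_i^\top g_i)(x_i)$ and
$\xi'\in\partial(\lambda_i'^\top g_i)(x_i')$. The subgradient inequalities give
$\ip{\xi-\xi'}{x_i-x_i'}\ge\ip{\lambda_i-\lambda_i'}{g_i(x_i)-g_i(x_i')}$, so
$\mc K$ is monotone. It is maximal by Minty's theorem and \eqref{eq:local} with
$\varphi=0$, $\tau=1$. Its domain is
$S=\prod_i(\Omega_i\times\R^m_{\ge0}\times\R^m)$. On $S$, the mapping $G$ is
continuous and monotone, as its $(\lambda,z)$-part is linear and skew-symmetric.
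Thus $\mc A=(G+\nc_S)+\mc K$ is maximally monotone.

At a zero, the third rows make the $\lambda_i$ equal. The first rows and the sum
of the second rows then give \eqref{eq:kkt}. Conversely, a solution of
\eqref{eq:kkt} gives the zero $\omega_i=\col(x_i^*,\lambda^*,g_i(x_i^*))$,
$i\in\mc I$.
\end{proof}

\subsection{PPA with second-order errors}\label{sec:ppa}

In this subsection, $(\omega^k)_{k\ge0}$ and $(e^k)_{k\ge1}$ are arbitrary
sequences in a Euclidean space $\mc H_P$. Let $d^0\coloneqq0$ and, for $k\ge1$,
\[
d^k\coloneqq\omega^k-\omega^{k-1},\qquad a^k\coloneqq d^k-d^{k-1},\qquad
u^k\coloneqq e^k-d^k .
\]

\begin{definition}\label{def:err}
The errors $e^k$ are \emph{of second order} if there are $\rho\in[0,1)$ and
numbers $p_k$ such that, for all $k\ge1$,
\begin{equation}\label{eq:err}
\|e^k\|_P\le p_k,\qquad p_{k+1}\le\rho\,p_k+\tfrac{1-\rho}4\|a^{k+1}\|_P .
\end{equation}
In this case we set $h\coloneqq8/(1-\rho)$ and
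$V_k\coloneqq\|u^k\|_P^2+(h-7)p_k^2$.
\end{definition}

\begin{lemma}\label{lem:energy}
Let the errors be of second order, and let
$c_k\coloneqq\ip{u^{k+1}-u^k}{d^{k+1}}_P$. For all $k\ge1$,
\begin{gather}
\|u^{k+1}\|_P^2+\|u^{k+1}-u^k-e^{k+1}\|_P^2+2c_k
=\|u^k\|_P^2+\|e^{k+1}\|_P^2,\label{eq:id}\\
V_{k+1}+6p_{k+1}^2+2c_k\le V_k.\label{eq:energy}
\end{gather}
\end{lemma}
\begin{proof}
To get \eqref{eq:id}, substitute $d^{k+1}=e^{k+1}-u^{k+1}$ in $c_k$ and expand.
Since $u^{k+1}-u^k-e^{k+1}=-a^{k+1}-e^k$, the second term in \eqref{eq:id} is at
least $\frac12\|a^{k+1}\|_P^2-p_k^2$. Therefore
\[
\|u^{k+1}\|_P^2+\tfrac12\|a^{k+1}\|_P^2+2c_k\le\|u^k\|_P^2+p_k^2+p_{k+1}^2 .
\]
By \eqref{eq:err} and convexity of the square,
$hp_{k+1}^2\le(h-8)p_k^2+\frac12\|a^{k+1}\|_P^2$. The sum of these two
inequalities is \eqref{eq:energy}.
\end{proof}

If $u^k\in\mc B(\omega^k)$ for a monotone $\mc B$, then $c_k\ge0$, and
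\eqref{eq:energy} shows that the errors are square summable. The usual convergence
theory of the PPA needs them to be summable. The next theorem closes this gap.

\begin{theorem}\label{th:ppa}
Let $\mc B:\R^q\rightrightarrows\R^q$ be maximally monotone in $\mc H_P$, with
$\zer(\mc B)\ne\varnothing$. Suppose that
$\omega^k=\mathrm J_{\mc B}(\omega^{k-1}+e^k)$, that is, $u^k\in\mc B(\omega^k)$,
for all $k\ge1$, and that the errors are of second order. Then:
\begin{enumerate}
\item[(i)] $\sum_kp_k<\infty$.
\item[(ii)] $(\omega^k)$ converges to a zero of $\mc B$, and $V_k=o(1/k)$.
\item[(iii)] If $\mc B$ is $\mu_{\mc B}$-strongly monotone in $\mc H_P$, with zero
$\omega^*$, then for $k\ge1$
\[
\mu_{\mc B}^2\|\omega^k-\omega^*\|_P^2\le V_k\le
\bigl(1+\min\{\mu_{\mc B},6/h\}\bigr)^{1-k}V_1 .
\]
\item[(iv)] If $\dist_P(\omega^k,\zer(\mc B))\le\kappa\|u^k\|_P$ for some $\kappa$
and all large $k$, then $(\omega^k)$ converges R-linearly.
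\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ppa}.
\end{proof}

The idea behind (i) is to cut time into windows in which $V_k$ halves. If two
distant windows both allow a large total error, monotonicity forces the vectors
$u^k$ in one to be almost orthogonal to those in the other. The dimension then
limits the number of such windows.

\subsection{Derivation and convergence}\label{sec:main}

We return to Algorithm~\ref{alg}. Let
$P\coloneqq\diag((\tau_i^{-1}I_{n_i+2m})_{i\in\mc I})$. We measure the violation
of the equilibrium conditions and the prediction error by
\[
\res(\omega)\coloneqq\inf_{b\in\mc A(\omega)}\|b\|_{P^{-1}},\qquad
E_k\coloneqq\Bigl(\sum_{i\in\mc I}\|\hat{\bs\omega}_i^k-\omega^k\|_P^2\Bigr)^{1/2},
\]
where $\hat{\bs\omega}^0_i\coloneqq\bs\omega_i^0$; we also set
$\hat{\bs v}_i^0\coloneqq0$. The next lemma does not depend on how the local update
is computed.

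\begin{lemma}\label{lem:obs}
For all $k\ge1$,
\begin{equation}\label{eq:obs}
E_k\le\Gamma(1-\rho)\Bigl(\rho^kE_0+\sum_{l=1}^k\rho^{k-l}\|a^l\|_P\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix a block $j$, and collect the errors that the $N$ agents make on it:
\[
\xi^k=\col((\hat{\bs v}^k_{i,j}-d^k_j)_{i\in\mc I}),\qquad
\chi^k=\col((\hat{\bs\omega}^k_{i,j}-\omega^k_j)_{i\in\mc I}).
\]
The correction step turns these errors into $Z_j\xi^k$ and $Z_j\chi^k$. Since
$W^k\bs1=\bs1$, the prediction step gives
\[
\xi^{k+1}=W^kZ_j\xi^k-\bs1\otimes a_j^{k+1},\qquad
\chi^{k+1}=W^kZ_j\chi^k+\xi^{k+1},\qquad \xi^0=0.
\]
Hence $\chi^k=\Phi_j(k,0)\chi^0-\sum_{l=1}^k(k-l+1)\Phi_j(k,l)(\bs1\otimes a_j^l)$.
By \eqref{eq:gain},
$\|\chi^k\|\le\Gamma(1-\rho)(\rho^k\|\chi^0\|+\sum_{l=1}^k\rho^{k-l}\|a_j^l\|)$.
Divide by $\sqrt{\tau_j}$, take the Euclidean norm over $j$, and apply
Minkowski's inequality.
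\end{proof}

\begin{lemma}\label{lem:der}
Let $\tau_i\le1/(4\theta\Gamma)$ for all $i\in\mc I$. Then Algorithm~\ref{alg}
satisfies $\omega^k=\mathrm J_{P^{-1}\mc A}(\omega^{k-1}+e^k)$, where the errors
are of second order with the $\rho$ in \eqref{eq:gain}, and $E_k\le4\Gamma p_k$.
\end{lemma}
\begin{proof}
Let $\hat G_i^k$ be $G_i(\hat{\bs\omega}_i^k)$, with $x_i^k$ in place of the
prediction $\hat x_{i,i}$. By \eqref{eq:local} with
$\varphi=J_i(\cdot,\hat x_{i,-i})$, the local updates satisfy
\begin{equation}\label{eq:incl}
-Pd^k-\hat G^k\in\mc K(\omega^k).
\end{equation}
With $e^k\coloneqq P^{-1}(G(\omega^k)-\hat G^k)$, this reads
$u^k\in P^{-1}\mc A(\omega^k)$. The map $z\mapsto z_i-\avg(z)$ has norm at most
$1$, so Standing Assumption~\ref{as:mon} gives
$\|G_i(\omega^k)-\hat G_i^k\|\le\theta\|\hat{\bs\omega}_i^k-\omega^k\|$. Hence
\[
\|e^k\|_P\le\theta\,(\max_i\tau_i)\,E_k\le E_k/(4\Gamma).
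\]
Let $p_k$ be the right-hand side of \eqref{eq:obs} divided by $4\Gamma$. Then
$\|e^k\|_P\le p_k$, and the recursion in \eqref{eq:err} holds with equality.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let Standing Assumptions~\ref{as:convex}--\ref{as:graph} hold, and let
\begin{equation}\label{eq:step}
0<\tau_i\le\frac1{4\theta\Gamma}\qquad\text{for all }i\in\mc I .
\end{equation}
Then, from any initial condition, the sequence $(\omega^k)$ generated by
Algorithm~\ref{alg} and all the estimates $(\bs\omega_i^k)$ converge to the same
point $\omega^*\in\zer(\mc A)$. In particular, $(x^k)$ converges to a v-GNE of
\eqref{eq:game}, and the $\lambda_i^k$ converge to a common multiplier. Moreover,
$\sum_kE_k<\infty$ and $\res(\omega^k)=o(1/\sqrt k)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:A}, $\mc B=P^{-1}\mc A$ is maximally monotone in $\mc H_P$ and has
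a zero. By Lemma~\ref{lem:der}, Theorem~\ref{th:ppa}(i)--(ii) applies. It remains
to note that $E_k\le4\Gamma p_k$, that
$\|\bs\omega_i^k-\omega^k\|_P\le E_k$, and that
$\res(\omega^k)\le\|u^k\|_P\le\sqrt{V_k}$. Lemma~\ref{lem:A} identifies the limit.
\end{proof}

\begin{remark}
Like the bound on $\alpha$ in \cite{BBG}, condition \eqref{eq:step} needs some
global information. However, it involves no monotonicity constant, and it does not
depend on the functions $g_i$ or on the initial condition.
\end{remark}

\begin{remark}[Gradient and inexact updates]\label{rem:grad}
If each $\nabla_{x_i}J_i$ is $\theta$-Lipschitz on $\R^n$, the term
$J_i(y,\hat x_{i,-i})$ may be replaced by its linearization at $\hat x_{i,i}$. For
$m=0$, the local update is then one projected gradient step. All our theorems hold
for this variant: take $\hat G^k_i=G_i(\hat{\bs\omega}^k_i)$ in
Lemma~\ref{lem:der}. They also hold if \eqref{eq:incl} is satisfied only up to a
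residual $O(\rho^k)$, since adding a multiple of $\rho^k$ to $p_k$ preserves the
recursion in \eqref{eq:err}. Unlike \cite{BBG}, we do not treat arbitrary summable
residuals.
\end{remark}

\section{Accelerations}\label{sec:acc}

Anchoring to the initial point, introduced by Halpern \cite{Hal}, gives optimal
rates under full information \cite{YR,CZ}. It can be added to
Algorithm~\ref{alg} without extra communication. Let $h=8/(1-\rho)$ and
$\beta_k\coloneqq6/(k+4h)$. In the local update only, make the substitutions
\begin{equation}\label{eq:anchor}
\omega_i^k\ \to\ \frac{\omega_i^k+\beta_{k+1}\omega_i^0}{1+\beta_{k+1}},\qquad
\tau_i\ \to\ \frac{\tau_i}{1+\beta_{k+1}} .
\end{equation}
The parameters now depend on $k$, but the effective steps increase to $\tau_i$.

\begin{theorem}\label{th:acc}
Let \eqref{eq:step} hold, and let $\omega^*$ be the projection of $\omega^0$ onto
$\zer(\mc A)$ in $\mc H_P$. With the modification \eqref{eq:anchor}, $(\omega^k)$
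and all the estimates converge to $\omega^*$, and
\[
\res(\omega^k)\le
\frac{36\bigl(\|\omega^0-\omega^*\|_P+h\sqrt{V_1}\bigr)}{k+4h}
\qquad\text{for all }k\ge1 .
\]
Here $V_1$ is formed with the $e^1$ and $p_1$ in the proof of
Lemma~\ref{lem:der}, so it is determined by the first iteration.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:acc}.
\end{proof}

\subsection{On the convergence rate}

If $m=0$ and $\Omega$ is bounded, monotonicity bounds the gap function
$\max_{y\in\Omega}\ip{F(y)}{x^k-y}$ by $\res(x^k)$ times the diameter of $\Omega$
in $\mc H_P$. So Theorem~\ref{th:acc} improves the rate $O(k^{-1/2+\epsilon})$ of
\cite{TN} to $O(1/k)$, at the last iterate. For bounds independent of the
dimension, this order for the residual is optimal among first-order methods even
under full information. The lower bound holds already for unconstrained biaffine
zero-sum games \cite{YR}, where our local update is a gradient step.

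Under stronger assumptions, the unmodified algorithm converges linearly, with the
same step sizes.

\begin{theorem}\label{th:lin}
Consider Algorithm~\ref{alg} under \eqref{eq:step}.
\begin{enumerate}
\item[(i)] Suppose that $\dist_P(\omega,\zer(\mc A))\le\kappa\res(\omega)$ for
some $\kappa$, whenever $\res(\omega)$ is small enough. Then $(\omega^k)$ converges
R-linearly. This is the case if $F$ and the $g_i$ are affine and $\Omega$ is
polyhedral.
\item[(ii)] Let $m=0$, let $F$ be $\mu$-strongly monotone on $\Omega$, and let
$\tau_i=1/(4\theta\Gamma)$ for all $i$. Then
\[
\|x^k-x^*\|^2=O\biggl(\Bigl(1+\frac{\min\{\mu/\theta,3\}}{4\Gamma}\Bigr)^{-k}\biggr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $\res(\omega^k)\le\|u^k\|_P\to0$, Theorem~\ref{th:ppa}(iv) applies. In
the affine case, the graph of $\mc A^{-1}$ is a finite union of polyhedra. Such an
operator is locally upper Lipschitz at every point \cite{Rob}, and at $0$ this is
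the required bound.

(ii) Apply Theorem~\ref{th:ppa}(iii) with $\mu_{\mc B}=\mu/(4\theta\Gamma)$. Taking
$t=0$ in \eqref{eq:gain} gives $\Gamma(1-\rho)\ge1$, hence $6/h\ge3/(4\Gamma)$.
\end{proof}

In case (ii), accuracy $\epsilon$ takes
$O(\Gamma(1+\theta/\mu)\log(1/\epsilon))$ iterations, and the agents need not know
$\mu$. On a given network, the bounds in \cite[Th.~3]{BBG} and \cite{TN} are
quadratic in the condition number. (The one in \cite{TN} also covers restricted
strongly monotone games that are not monotone, which ours does not.) Linear
dependence matches the lower bound for zero-sum games with bilinear coupling and
proximal oracles \cite{ZHZ}. We do not claim that the dependence on the network is
optimal.

\section{Aggregative games}\label{sec:agg}

Let $n_i=\bar n$ and $J_i(x)=f_i(x_i,\avg(x))$ for all $i\in\mc I$. The local
update then depends on $\hat{\bs\omega}_i^{k+1}$ only through its $i$-th block and
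the average of its blocks. We replace the former with $\omega_i^k+d_i^k$, and the
latter with a vector $\hat\sigma_i^{k+1}$. This vector is computed by second-order
average tracking \cite{ZM}, which takes the place of prediction and correction:
\begin{equation}\label{eq:agg}
\begin{aligned}
\hat v_i^{k+1}&=\textstyle\sum_jw^k_{i,j}v_j^k,&\qquad
\hat\sigma_i^{k+1}&=\textstyle\sum_jw^k_{i,j}\sigma_j^k+\hat v_i^{k+1},\\
v_i^{k+1}&=\hat v_i^{k+1}+a_i^{k+1},&
\sigma_i^{k+1}&=\hat\sigma_i^{k+1}+a_i^{k+1},
\end{aligned}
\end{equation}
with $v_i^0=0$ and $\sigma_i^0=\omega_i^0$. Each message has $2(\bar n+2m)$
entries.

Let $\Psi(k,l)\coloneqq W^{k-1}\cdots W^l-\frac1N\bs1\bs1^\top$, where the empty
product is $I$. For doubly stochastic weights satisfying Standing
Assumption~\ref{as:graph}, $\|\Psi(l+t,l)\|$ decays geometrically in $t$, uniformly
in $l$ \cite{NOOT}. So there are $\Gamma>0$ and $\rho\in(0,1)$ with
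\begin{equation}\label{eq:gainagg}
3\sqrt N\,(t+1)\,\|\Psi(l+t,l)\|\le\Gamma(1-\rho)\rho^t
\qquad\text{for all }l,t\in\N.
\end{equation}

\begin{theorem}
Let the $W^k$ be doubly stochastic and the steps $\tau_i$ be equal. Then the
conclusions on $(\omega^k)$ in Theorems~\ref{th:main}--\ref{th:lin} hold for the
scheme \eqref{eq:agg}, with $(\Gamma,\rho)$ as in \eqref{eq:gainagg}.
\end{theorem}
\begin{proof}
We have $v^{k+1}=W^kv^k+a^{k+1}$, $\sigma^{k+1}=W^k\sigma^k+v^{k+1}$, and
$\omega^k=\omega^0+\sum_{l=1}^k(k-l+1)a^l$. Hence
\[
\delta^k\coloneqq\sigma^k-\bs1\otimes\avg(\omega^k)
=\Psi(k,0)\omega^0+\sum_{l=1}^k(k-l+1)\Psi(k,l)a^l .
\]
For the analysis, define $\hat{\bs\omega}^k_{i,i}=\omega_i^k-a_i^k$, and
$\hat{\bs\omega}^k_{i,j}=\omega_j^k-a_i^k+\frac N{N-1}\delta_i^k$ for $j\ne i$. This
vector has $i$-th block $\omega_i^{k-1}+d_i^{k-1}$ and average $\hat\sigma_i^k$, so
it produces the same local update. Its error satisfies
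$E_k\le\sqrt N(\|a^k\|_P+2\|\delta^k\|_P)$. Since $\|\Psi(k,k)\|=1$,
\eqref{eq:gainagg} gives \eqref{eq:obs} with $\|\omega^0\|_P$ in place of $E_0$, and
also $\Gamma(1-\rho)\ge1$. The proofs use no other property of the predictions.
\end{proof}

\section{Conclusion}

Partial-decision information does not force strong monotonicity or vanishing steps.
If the agents predict the next joint action by second-order consensus, their proximal
best-responses form a convergent inexact PPA for the equilibrium conditions. This
covers monotone games, convex coupling constraints and jointly connected digraphs
together. Two quantitative questions remain. Our proof of Theorem~\ref{th:main}
gives constants that depend on the dimension, although the step sizes and the bound
in Theorem~\ref{th:acc} do not; we do not know whether this is necessary. We also
leave open the best dependence of the step sizes on the network.

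\appendix

\section{Proof of Theorem~\ref{th:ppa}}\label{app:ppa}

After a change of coordinates, $P=I$ and $0\in\zer(\mc B)$. By monotonicity,
$c_k\ge0$ in Lemma~\ref{lem:energy}. Hence $(V_k)$ is nonincreasing and, for all
$l\ge1$,
\begin{equation}\label{eq:tails}
\sum_{k>l}p_k^2\le\frac{V_l}6,\qquad \sum_{k\ge l}\|u^{k+1}-u^k\|^2\le4V_l .
\end{equation}
The first bound follows from \eqref{eq:energy}. For the second, sum \eqref{eq:id} to
get $\sum_{k\ge l}\|u^{k+1}-u^k-e^{k+1}\|^2\le\frac76V_l$, and use Minkowski's
inequality with $\sqrt{7/6}+\sqrt{1/6}\le2$.

Next, $\omega^k+u^k=\omega^{k-1}+e^k$ and $\ip{u^k}{\omega^k}\ge0$. Squaring the
identity and using induction, we obtain
\begin{equation}\label{eq:fejer}
\|\omega^k\|^2+\sum_{l=1}^k\bigl(\|u^l\|^2+2\ip{u^l}{\omega^l}\bigr)
\le\Bigl(\|\omega^0\|+\sum_{l=1}^kp_l\Bigr)^2 .
\end{equation}

\emph{(i)} If some $V_k$ is zero, then $p_l=0$ for $l\ge k$ and we are done.
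Otherwise, rescale the space so that $V_1=1$. Below, $C$ denotes constants that
depend only on $h$.

\emph{Step 1: windows.} For $j\in\N$, let
\[
\nu_j\coloneqq2^{-j/2},\qquad I_j\coloneqq\{k\ge1\mid\nu_j^2/2<V_k\le\nu_j^2\},\qquad
R_j\coloneqq1+\|\omega^0\|+\sum_{i\le j}\sum_{k\in I_i}p_k,
\]
and let $R_{-1}\coloneqq1+\|\omega^0\|$. The sets $I_j$ are consecutive intervals,
possibly empty, that partition $\{1,2,\dots\}$. Let $I$ consist of the first
$T\ge1$ elements of $I_j$, and let $s=\nu_j\sqrt T$. We bound the term of the first
index by $(h-7)p_k^2\le V_k$, and the others by \eqref{eq:tails}. This gives
\begin{equation}\label{eq:win}
\sum_{k\in I}p_k\le\nu_j+\frac s{\sqrt6},\qquad
\frac{s^2}2-h\nu_j^2\le\sum_{k\in I}\|u^k\|^2\le s^2 .
\end{equation}
Together with \eqref{eq:fejer}, these bounds yield
$s/\sqrt2\le\sqrt h\,\nu_j+R_{j-1}+\nu_j+s/\sqrt6$. As $\nu_j\le1\le R_{j-1}$, we get
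$s\le CR_{j-1}$. By induction on $j$, every $I_j$ is finite. Define
\[
T_j\coloneqq|I_j|,\qquad s_j\coloneqq\nu_j\sqrt{T_j},\qquad
\gamma_j\coloneqq s_j/R_{j-1}\le C .
\]
If $I_j\ne\varnothing$, then $\nu_j\le s_j$. So \eqref{eq:win} gives, for all $j$,
\begin{equation}\label{eq:R}
R_j\le(1+2\gamma_j)R_{j-1}\le CR_{j-1}.
\end{equation}
It suffices to prove that $\sum_j\gamma_j<\infty$, because $(R_j)$ is then bounded.

To each nonempty window we attach the positive semidefinite matrix
$S_j\coloneqq s_j^{-2}\sum_{k\in I_j}u^k(u^k)^\top$. By \eqref{eq:win} and
$s_j\ge\gamma_j$,
\begin{equation}\label{eq:trace}
\tfrac12-h\nu_j^2/\gamma_j^2\le\tr S_j\le1 .
\end{equation}
In particular, $\|S_j\|\le1$.

\emph{Step 2: early directions are almost orthogonal to late iterates.} Let $i<j$
index nonempty windows, and fix $l\in I_j$. By \eqref{eq:fejer}, all the iterates up
to the end of $I_j$ have norm at most $R_j$. For $k\in I_i$, monotonicity gives
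$\ip{u^k-u^l}{\omega^k-\omega^l}\ge0$, hence
\[
\ip{u^k}{\omega^l}\le\ip{u^k}{\omega^k}+2\nu_jR_j .
\]
The right-hand side is nonnegative. Since $|t|=2[t]_+-t$ for real $t$,
\[
|\ip{u^k}{\omega^l}|\le2\ip{u^k}{\omega^k}+4\nu_jR_j-\ip{u^k}{\omega^l}.
\]
We sum over $k\in I_i$. By \eqref{eq:fejer}, the first terms add up to at most
$R_i^2$. Moreover, $\|\sum_{k\in I_i}u^k\|\le3R_i$, because $u^k=e^k-d^k$ and the
$d^k$ telescope. Thus
\[
\sum_{k\in I_i}|\ip{u^k}{\omega^l}|\le4R_j(R_i+T_i\nu_j).
\]
Each summand is at most $\nu_iR_j$. Using $\|S_i\|\le1$, we deduce
\[
\|S_i\omega^l\|^2\le\ip{\omega^l}{S_i\omega^l}
\le4R_j^2\Bigl(\frac{\nu_iR_i}{s_i^2}+\frac{\nu_j}{\nu_i}\Bigr).
\]
By \eqref{eq:R} and $R_{i-1}\ge1$, we have $R_i/s_i^2\le C/\gamma_i^2$. Therefore
\begin{equation}\label{eq:M}
M\coloneqq\max_{l\in I_j}\|S_i\omega^l\|
\le CR_{j-1}\Bigl(\frac{\nu_i}{\gamma_i^2}+\frac{\nu_j}{\nu_i}\Bigr)^{1/2}.
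\end{equation}

\emph{Step 3: early directions are almost orthogonal to late directions.} Write
$I_j=\{l_0,\dots,l_1\}$. For $l>l_0$ we substitute
$u^l=e^l+\omega^{l-1}-\omega^l$, and we sum by parts:
\begin{align*}
s_j^2\tr(S_iS_j)=\sum_{l\in I_j}\ip{u^l}{S_iu^l}
={}&\ip{u^{l_0}}{S_iu^{l_0}}+\sum_{l=l_0+1}^{l_1}\ip{u^l}{S_ie^l}
+\ip{u^{l_0}}{S_i\omega^{l_0}}\\
&-\ip{u^{l_1}}{S_i\omega^{l_1}}
+\sum_{l=l_0}^{l_1-1}\ip{u^{l+1}-u^l}{S_i\omega^l}.
\end{align*}
By \eqref{eq:tails} and the Cauchy--Schwarz inequality, the right-hand side is at
most
\[
\nu_j^2+\nu_js_j+2\nu_jM+2s_jM\le s_j(2\nu_j+4M).
\]
With \eqref{eq:M}, this gives
\begin{equation}\label{eq:orth}
\tr(S_iS_j)\le\frac C{\gamma_j}
\biggl(\nu_j+\Bigl(\frac{\nu_i}{\gamma_i^2}+\frac{\nu_j}{\nu_i}\Bigr)^{1/2}\biggr).
\end{equation}

\emph{Step 4: counting windows.} Fix $\eta\in(0,1]$ and an integer $L\ge1$. Let
$\mc J$ be a finite set of indices $j\ge L$ with $\gamma_j\ge\eta$, all congruent
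modulo $L$. For $i<j$ in $\mc J$, the numbers $\nu_i$, $\nu_j$ and $\nu_j/\nu_i$ are
at most $2^{-L/2}$. So \eqref{eq:orth} gives
$\tr(S_iS_j)\le C\eta^{-2}2^{-L/4}$, while \eqref{eq:trace} gives
$\tr S_j\ge\frac12-h\eta^{-2}2^{-L}$ for all $j\in\mc J$. We can therefore choose
$L\le C\log(2q/\eta)$ so that, for every such $\mc J$,
\[
\tr S_j\ge\frac14\quad(j\in\mc J),\qquad
\tr(S_iS_j)\le\frac1{32q}\quad(i,j\in\mc J,\ i\ne j).
\]
Let $S=\sum_{j\in\mc J}S_j$. We apply the Cauchy--Schwarz inequality to its $q$
eigenvalues, and use $\tr(S_j^2)\le1$:
\[
\frac{|\mc J|^2}{16}\le(\tr S)^2\le q\tr(S^2)\le q|\mc J|+\frac{|\mc J|^2}{32}.
\]
Hence $|\mc J|\le32q$. Counting the $L$ residue classes and the indices below $L$,
\[
|\{j\mid\gamma_j\ge\eta\}|\le(32q+1)L\le Cq\log(2q/\eta).
\]
This bound is integrable on $(0,1]$, and $\gamma_j\le C$ for all $j$. Thus
$\sum_j\gamma_j=\int_0^C|\{j\mid\gamma_j\ge\eta\}|\,\mathrm d\eta<\infty$, which
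proves (i).

\emph{(ii)} By (i) and \eqref{eq:fejer}, $(\omega^k)$ is bounded and
$\sum_k\|u^k\|^2<\infty$. So $(V_k)$ is summable. As it is nonincreasing,
$V_k=o(1/k)$. Since $u^k\to0$ and the graph of $\mc B$ is closed, any cluster point
$\bar\omega$ is a zero. Resolvents are nonexpansive, so
$\|\omega^k-\bar\omega\|\le\|\omega^{k-1}-\bar\omega\|+p_k$. By (i),
$\|\omega^k-\bar\omega\|$ converges, and its limit must be $0$.

\emph{(iii)} Strong monotonicity gives
$\mu_{\mc B}\|\omega^k-\omega^*\|\le\|u^k\|$ and
$c_k\ge\mu_{\mc B}\|d^{k+1}\|^2$. Also, $u^{k+1}=e^{k+1}-d^{k+1}$ implies
\begin{equation}\label{eq:Vd}
V_{k+1}\le2\|d^{k+1}\|^2+hp_{k+1}^2 .
\end{equation}
Hence $\min\{\mu_{\mc B},6/h\}V_{k+1}\le2c_k+6p_{k+1}^2\le V_k-V_{k+1}$.

\emph{(iv)} Let $k$ be large. Apply \eqref{eq:fejer} from time $k$, with the origin
at the zero closest to $\omega^k$. By \eqref{eq:tails},
\[
\sum_{l=k+1}^{k+T}\|u^l\|^2\le\bigl(\kappa+\sqrt{T/6}\bigr)^2V_k
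\le(2\kappa^2+T/3)V_k .
\]
Thus $TV_{k+T}\le\sum_{l=k+1}^{k+T}V_l\le(2\kappa^2+T/3+h/6)V_k$. For a fixed
integer $T\ge12\kappa^2+h$, we get $V_{k+T}\le V_k/2$. The claim follows from
$\|d^k\|\le2\sqrt{V_k}$. \qed

\section{Proof of Theorem~\ref{th:acc}}\label{app:acc}

We work in $\mc H_P$, omit the subscript, and translate so that $\omega^*=0$. Under
\eqref{eq:anchor}, the inclusion \eqref{eq:incl} holds with
$d^k+\beta_k(\omega^k-\omega^0)$ in place of $d^k$. Define $e^k$ and $p_k$ as in
Lemma~\ref{lem:der}. The errors are again of second order, $E_k\le4\Gamma p_k$, and
\[
b^k\coloneqq u^k-\beta_k(\omega^k-\omega^0)\in P^{-1}\mc A(\omega^k).
\]
Let $r_k=\|\omega^k\|$, $t_k=k+4h$ and $D_K=\max_{k\le K}\|\omega^k-\omega^0\|$. The
inequality $\ip{b^k}{\omega^k}\ge0$ reads
\begin{equation}\label{eq:dist}
(1+\beta_k)r_k^2\le\ip{\omega^{k-1}+e^k+\beta_k\omega^0}{\omega^k}.
\end{equation}
Hence $(1+\beta_k)r_k\le r_{k-1}+p_k+\beta_kr_0$. By induction,
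$r_k\le r_0+\sum_{l\le k}p_l$, and so
\begin{equation}\label{eq:D}
D_K\le2r_0+\sum_{k=1}^Kp_k .
\end{equation}

For $1\le k<K$, we have
$u^{k+1}-u^k=b^{k+1}-b^k+\beta_kd^{k+1}-(\beta_k-\beta_{k+1})(\omega^{k+1}-\omega^0)$.
By monotonicity and Young's inequality,
\[
2c_k\ge2\beta_k\|d^{k+1}\|^2-2(\beta_k-\beta_{k+1})D_K\|d^{k+1}\|
\ge\beta_k\|d^{k+1}\|^2-\frac{6D_K^2}{t_k(t_k+1)^2}.
\]
Insert this in \eqref{eq:energy}, and use \eqref{eq:Vd} and $3h/t_k\le1$:
\begin{equation}\label{eq:rec}
\Bigl(1+\frac3{t_k}\Bigr)V_{k+1}+5p_{k+1}^2\le V_k+\frac{6D_K^2}{t_k(t_k+1)^2}.
\end{equation}

\emph{Boundedness.} Multiply \eqref{eq:rec} by $t_k^{3/2}$ and sum. Since
$t_{k+1}^{3/2}\le t_k^{3/2}(1+3/t_k)$, $t_1\le5h$ and
$\sum_{k\ge1}t_k^{-3/2}\le h^{-1/2}$, we get
\[
5\sum_{k=1}^{K-1}t_k^{3/2}p_{k+1}^2\le(5h)^{3/2}V_1+6h^{-1/2}D_K^2 .
\]
By the Cauchy--Schwarz inequality and $h\ge8$,
\[
\sum_{k=2}^Kp_k\le\Bigl(\sqrt5\,hV_1+\frac{6D_K^2}{5h}\Bigr)^{1/2}
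\le2\sqrt{hV_1}+\frac{D_K}2 .
\]
With \eqref{eq:D} and $p_1\le\sqrt{V_1}$, this gives
$D_K\le D\coloneqq4r_0+6\sqrt{hV_1}$ for all $K$. It follows that
$\sum_kp_k<\infty$.

\emph{Rate.} Let $U_k=t_k(t_k+1)(t_k+2)V_k$. Multiplying \eqref{eq:rec} by
$t_k(t_k+1)(t_k+2)$ gives $U_{k+1}\le U_k+7D^2$. Hence
$t_k^3V_k\le(5h)^3V_1+7kD^2$, so $t_k\sqrt{V_k}\le6h\sqrt{V_1}+3D$. Consequently,
\[
\res(\omega^k)\le\|b^k\|\le\sqrt{V_k}+\frac{6D}{t_k}
\le\frac{6h\sqrt{V_1}+9D}{t_k}\le\frac{36(r_0+h\sqrt{V_1})}{t_k}.
\]

\emph{Convergence.} As $b^k\to0$, every cluster point of the bounded sequence
$(\omega^k)$ is a zero. Since $0$ is the projection of $\omega^0$ onto the convex
set $\zer(\mc A)$, we have $\limsup_k\ip{\omega^0}{\omega^k}\le0$. Fix
$\epsilon>0$. For large $k$, \eqref{eq:dist} gives
\[
(1+2\beta_k)r_k^2\le r_{k-1}^2+2p_kr_k+2\beta_k\epsilon .
\]
So $y_k=[r_k^2-\epsilon]_+$ satisfies $(1+2\beta_k)y_k\le y_{k-1}+2p_kr_k$, where the
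last term is summable. Therefore $(y_k)$ converges and $\sum_k\beta_ky_k<\infty$.
Since $\sum_k\beta_k=\infty$, the limit is $0$. As $\epsilon$ is arbitrary,
$r_k\to0$. The estimates converge too, because $E_k\le4\Gamma p_k\to0$. \qed

\end{document}
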